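\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\db}{\overline{\partial}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\begin{document}

\title[A short proof of rigidity for $C^2$ unimodal maps]
{A short proof of rigidity for $C^2$ infinitely renormalizable unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Melo and Pinto that the critical
orbit of a $C^2$ infinitely renormalizable unimodal map, with a quadratic
critical point and bounded combinatorics, is $C^{1+\alpha}$ rigid. The proof
starts from Sullivan's bounds and convergence theorem. It needs neither a rate
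of convergence for analytic maps nor the hyperbolicity of renormalization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Feigenbaum, and Coullet and Tresser, discovered that the fine geometry of the
critical orbit of certain interval maps is dictated by its combinatorics, and
they explained this by the convergence of a renormalization operator $R$. For
analytic maps of bounded type, Sullivan \cite{Su} proved the convergence,
McMullen \cite{Mc2} proved that it is exponential, and Lyubich \cite{Ly} proved
that the limit set is hyperbolic. De Melo and Pinto \cite{MP} drew on all three
works to prove rigidity for $C^2$ maps. Our purpose is to show that the first
one is enough.

A self-map $f$ of a compact interval is a \emph{$C^2$ unimodal map with a
quadratic critical point} $c_f$ if $f(x)=\phi(\omega(x)^2)$, where $\phi$ and
$\omega$ are $C^2$ diffeomorphisms and $\omega$ vanishes at the interior point
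$c_f$. It is \emph{infinitely renormalizable} if $c_f$ lies in periodic
intervals of infinitely many periods $1=q_0<q_1<q_2<\cdots$, and its
combinatorial type is \emph{bounded by $N$} if $q_{n+1}/q_n\le N$ for all $n$.
Two such maps have the \emph{same combinatorial type} if the correspondence
$f^i(c_f)\mapsto g^i(c_g)$ preserves order.

\begin{theorem}[de Melo--Pinto \cite{MP}]\label{main}
Suppose that two infinitely renormalizable $C^2$ unimodal maps $f$ and $g$, with
quadratic critical points, have the same combinatorial type, bounded by $N$.
Then the correspondence $f^i(c_f)\mapsto g^i(c_g)$, $i\ge0$, extends to a
$C^{1+\alpha}$ diffeomorphism of the real line, where $\alpha>0$ depends only on
$N$.
\end{theorem}

As in \cite{MP}, the work lies in proving, for normalized maps, that
\begin{equation}\label{goal}
\|R^nf-R^ng\|_{C^0}\le C\eta^n .
\end{equation}
We obtain it with the same uniformity: $\eta<1$ depends only on $N$, and $C$
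depends only on $N$ and on $C^2$ bounds for the two maps.

By Sullivan's bounds, $R^nf$ is exponentially close to a quadratic-like map, but
that map need not be infinitely renormalizable. The proof in \cite{MP} corrects
its combinatorics. The map is straightened to a quadratic polynomial, Lyubich's
theorem shows that the parameter has to move only an exponentially small
distance, and holomorphic motions carry this change back to the quadratic-like
map. McMullen's theorem then applies to the corrected maps. The later
description of stable manifolds in spaces of $C^r$ maps, by de Faria, de Melo
and Pinto \cite{FMP}, also starts from Lyubich's theorem.

We leave the combinatorics uncorrected and use a linear statement instead. The
limits of renormalization lie in a compact set $\cK$ of analytic maps. Near
$\cK$, a suitable iterate $T=R^m$ acts on a Banach space $\cB$ of holomorphic
functions and has compact derivative (see Section \ref{operator}). Let us call
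\emph{bounded orbit} a sequence $(F_j,v_j)_{j\ge0}$, with $F_j\in\cK$ and
$v_j\in\cB$ real, such that
\[
F_{j+1}=TF_j,\qquad v_{j+1}=DT(F_j)v_j,\qquad \|v_j\|\le1
\qquad\text{for all } j\ge0 .
\]

\begin{lemma}\label{key}
There exists an integer $k=k(N)\ge1$ such that $\|v_k\|\le1/4$ for every bounded
orbit.
\end{lemma}

Theorem \ref{main} follows from this lemma by compactness. The difference
$R^ng-R^nf$ tends to zero by Sullivan's theorem. If it did not decay
exponentially, it would at suitable times be much larger than the error made in
replacing $R^nf$ and $R^ng$ by analytic maps. Dividing the difference by its
size and passing to the limit, we would lose that error and obtain a bounded
orbit which contradicts Lemma \ref{key}.

To prove Lemma \ref{key}, we extend the infinitesimal motion of the critical
orbit to a vector field with bounded $\db$ derivative, and then we make this
derivative invariant under the dynamics. One pull-back formula serves for both
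steps. The Ahlfors--Bers theorem now gives a holomorphic family of conjugate
maps. Sullivan's theorem applies to its real members, and Vitali's theorem
passes the convergence on to the derivative in the parameter.

The ideas behind Lemma \ref{key} come from earlier work. The closest is that of
Smania \cite{Sm2}, who proves hyperbolicity for analytic multimodal maps by
relating bounded orbits of the derivative to quasiconformal solutions of the
equation $v=\xi\circ F-F'\xi$; see also his infinitesimal proof of contraction
in \cite{Sm1}. That equation is Lyubich's description of horizontal vectors
\cite{Ly}, and our Lemma \ref{conjugacy} is a version of the infinitesimal
pull-back argument of Avila, Lyubich and de Melo \cite{ALM}. Holomorphic
dependence is used to turn convergence into contraction in \cite{Ly} and
\cite{AL}. What we add is a short direct proof of the linear statement, and the
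observation that it applies to the difference of two $C^2$ orbits, so that no
unstable direction, stable manifold or shadowing orbit has to be constructed.

\section{Approximating unimodal maps}\label{approx}

Let $I=[-1,1]$. We write $\|u\|_X$ for the supremum of $|u|$ on $X$, and
$\Omega_r(X)$ for the open $r$-neighborhood of $X$ in $\C$. We abbreviate
$\Omega_r(I)$ to $\Omega_r$.

A map $f\colon I\to I$ is \emph{normalized} if $f(x)=\phi(x^2)$, where $\phi$ is
a $C^2$ diffeomorphism of $[0,1]$ onto its image and $\phi(0)=1$. A map as in
Theorem \ref{main} takes this form, on an interval containing its critical
orbit, after conjugation by $\omega$ and by a linear map (and extension by
evenness, if necessary). These changes of coordinates extend to $C^2$
diffeomorphisms of the line, so it suffices to treat normalized maps.

Put $c_l(f)=f^l(0)$. The map $f$ is \emph{renormalizable} if, for some $q\ge2$,
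the interval $J=c_q(f)I$ is nondegenerate, the intervals
$J,f(J),\dots,f^{q-1}(J)$ are pairwise disjoint, and $f^q(J)\subset J$. With the
least such $q$, we set $Rf(x)=f^q(c_q(f)x)/c_q(f)$. Thus an infinitely
renormalizable map has
\begin{equation}\label{ren}
R^nf(x)=\lambda_n^{-1}f^{q_n}(\lambda_nx),\qquad
\text{where }\ q_n=q_n(f),\quad \lambda_n=c_{q_n}(f).
\end{equation}
We write $J_n=\lambda_nI$. Let $\cI(N,b)$ consist of the infinitely
renormalizable normalized maps, of type bounded by $N$, for which
$1/b\le|\phi'|\le b$ and $|\phi''|\le b$. The number $N$ is fixed throughout.

We quote four classical results, Theorems \ref{real} to \ref{convergence}. The
first two belong to real dynamics.

\begin{theorem}[Real bounds; Sullivan \cite{Su}, see {\cite[\S VI.2]{MS}}]
\label{real}
There exist constants $b_0(N)$, $n_0(N,b)$, $A(N,b)>1$ and $\rho(N,b)<1$ such
that, for every $f\in\cI(N,b)$:
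\begin{enumerate}
\item $R^nf\in\cI(N,b_0)$ for all $n\ge n_0$;
\item for $n\ge1$, the intervals $f^i(J_n)$, $0\le i<q_n$, have lengths between
$A^{-n}$ and $A\rho^n$, and any two of them are at distance at least $A^{-n}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[de Melo--van Strien {\cite[Theorem VI.9.4]{MS}}]\label{smooth}
If $f,g\in\cI(N,b)$ have the same combinatorial type and satisfy \eqref{goal}
for some $C>0$, some $\eta<1$ and all $n$, then $c_l(f)\mapsto c_l(g)$ extends
to a $C^{1+\alpha}$ diffeomorphism of the line, with $\alpha=\alpha(N,\eta)>0$.
\end{theorem}

\subsection{Quadratic-like maps}

A proper holomorphic map $F\colon U\to V$ of degree two between topological
disks $U\Subset V$ is called \emph{quadratic-like}. Its \emph{modulus} is that
of the annulus between $\overline U$ and $\partial V$, and it is \emph{real} if
it commutes with $z\mapsto\overline z$. Let $\cQ(a)$ be the set of real
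quadratic-like maps with critical point $0$, critical value $1$, and
\[
\Omega_a\subset U,\qquad \Omega_a(U)\subset V\subset\{|z|<1/a\}.
\]
This set is compact in the Carath\'eodory topology, and the moduli of its
members are bounded below.

\begin{theorem}[Complex bounds; Sullivan \cite{Su}, see {\cite[Ch.~VI]{MS}}]
\label{complex}
There exist positive constants $a(N)$, $n_1(N)$, $\gamma(N)<1$ and $C(N,b)$ for
which the following holds.
\begin{enumerate}
\item If $f\in\cI(N,b)$ and $n\ge0$, then $\|R^nf-F\|_I\le C\gamma^n$ for some
$F\in\cQ(a)$.
\item Let $F\in\cQ(a)$ restrict to an infinitely renormalizable normalized map
of type bounded by $N$, and let $n\ge n_1$. Then there are disks $U$ and $V$
such that the iterate $F^{q_n}$ is defined on $\lambda_nU$, and \eqref{ren}
defines a member $R^nF\colon U\to V$ of $\cQ(a)$.
\end{enumerate}
\end{theorem}

These bounds are usually stated in terms of moduli. The Euclidean form is
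obtained by shrinking the domains; see \cite[Theorem 5.8]{Mc1} and
\cite[\S4.1]{Mc2}. Part (i) is the theorem of Sullivan from which \cite{MP} also
starts, and it says nothing about the combinatorics of $F$. For other proofs of
complex bounds, see \cite{LS} and \cite{Le}.

\begin{theorem}[Convergence; Sullivan \cite{Su}, see {\cite[Ch.~VI]{MS}}]
\label{convergence}
Given $\sigma,\epsilon>0$, there exists $n_2(N,\sigma,\epsilon)$ for which the
following holds. Let $F$ and $G$ be infinitely renormalizable normalized maps of
the same type, bounded by $N$, which have real quadratic-like extensions of
modulus at least $\sigma$. Then $\|R^nF-R^nG\|_I<\epsilon$ for all $n\ge n_2$.
\end{theorem}

This uniform statement is also what remains of \cite[Theorem 9.22]{Mc2} (quoted
in \cite[Theorem 2.2]{FMP}) when the rate is forgotten. Another proof is in
\cite{AL}.

\subsection{Maps close to the limit set}\label{operator}

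Let $\cK$ be the set of normalized maps $F$ such that every $R^nF$, $n\ge0$,
lies in $\cI(N,b_0)$ and extends to a member of $\cQ(a)$. From now on $A$ and
$\rho$ denote the constants of Theorem \ref{real} for $b=b_0$.

Suppose that maps $f_\nu\in\cI(N,b_0)$ converge uniformly on $I$ to an analytic
map $F$. By Theorem \ref{real}(ii), the intervals of any fixed level neither
collapse nor collide in the limit. Hence $F\in\cI(N,b_0)$, and each finite piece
of the critical orbit of $f_\nu$ is eventually ordered like that of $F$. For
each $n$ we therefore have $q_n(f_\nu)=q_n(F)$ eventually, and
$R^nf_\nu\to R^nF$. Together with the compactness of $\cQ(a)$, this shows that
$\cK$ is compact in $C^0(I)$, that $R\colon\cK\to\cK$ is continuous, and that
each $q_n$ is locally constant on $\cK$. Together with Theorems \ref{real}(i)
and \ref{complex}(i), it also gives:
\begin{itemize}
\item[($*$)] If $f_\nu\in\cI(N,b)$ and $n_\nu\to\infty$, then there is $F\in\cK$
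such that, along a subsequence, $R^{n_\nu+j}f_\nu\to R^jF$ on $I$ for every
$j\ge0$, and the corresponding periods eventually agree.
\end{itemize}

The maps in $\cK$ are bounded by $1/a$ on $\Omega_a$ and send $I$ into $I$. We
can thus fix $s=s(N)<a/4$ so that $F(\Omega_{2s})\subset\Omega_a$ for all
$F\in\cK$. Let $\cB$ be the Banach space of bounded even holomorphic functions
on $\Omega_s$, with the norm $\|u\|=\|u\|_{\Omega_s}$. An element of $\cB$ is
\emph{real} if it is real on $I$. By the two-constants theorem, there is
$\kappa=\kappa(s)\in(0,1)$ such that
\begin{equation}\label{two}
\|u\|\le\|u\|_I^{\kappa}\,\|u\|_{\Omega_{2s}}^{1-\kappa}
\end{equation}
for every bounded holomorphic function $u$ on $\Omega_{2s}$. In particular,
$\cK$ is compact in $\cB$.

The next lemma selects the iterate of $R$ that we will use; compare
\cite[\S3.1]{FMP}. The maps $\psi_i$ in it are Feigenbaum's presentation
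functions \cite{Fe}.

\begin{lemma}\label{iterate}
There exists $m=m(N)\ge n_1$ for which the following holds. Given $F\in\cK$, let
$R^mF\colon U\to V$ be as in Theorem \ref{complex}\textup{(ii)}, and put
$q=q_m$, $\lambda=\lambda_m$ and
\[
W=(R^mF)^{-1}(\Omega_{a/2}(U))\supset\Omega_{2s}.
\]
\begin{enumerate}
\item For $1\le i\le q$, the map $E_i=\lambda^{-1}F^{q-i}$ has a univalent
inverse branch $\psi_i$ on $V$ such that $\psi_i(R^mF(z))=F^i(\lambda z)$, and
$|\psi_i'|\le1/2$ on $U$.
\item For $0\le i\le q$, we have $F^i(\lambda W)\subset\Omega_{s/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any $m\ge n_1$. The deck involution of $R^mF\colon U\to V$ equals $-z$
near $0$, and hence on all of $U$. For $1\le i\le q$, the even function
$F^i(\lambda z)$ therefore has the form $\psi_i\circ R^mF$, where $\psi_i$ is
holomorphic on $V$ and $|\psi_i|<1/a$. Since $E_i\circ\psi_i$ is the identity,
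$\psi_i$ is univalent. It maps the interval $R^mF(I)\supset[1-1/b_0,1]$ onto
$F^i(J_m)$, whose length is at most $A\rho^m$.

We claim that $\psi_i-\psi_i(1)\to0$ on $\Omega_{a/2}(U)$ as $m\to\infty$,
uniformly in $F$ and $i$. Indeed, from any sequence of such data with
$m\to\infty$ we can extract a subsequence along which $\overline U$ converges to
a continuum $Y\supset I$ in the Hausdorff metric, and $\psi_i$ converges locally
uniformly on the connected open set $\Omega_{3a/4}(Y)$. The limit is constant on
$[1-1/b_0,1]$, so it is constant. Since eventually
$\Omega_{a/2}(U)\subset\Omega_{2a/3}(Y)$, the claim follows.

For large $m$, the claim and Cauchy's estimate give (i). We also get (ii),
because $F^i(\lambda W)=\psi_i(\Omega_{a/2}(U))$ and $\psi_i(1)\in I$ for
$i\ge1$, while $\lambda W\subset\{|z|<A\rho^m/a\}$.
\end{proof}

In Lemma \ref{iterate} we have $q\le N^m$ and $2|\lambda|\ge A^{-m}$, and $F'$
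is uniformly bounded on $\Omega_s$. By part (ii), there is thus $\delta(N)>0$
such that, for $G\in\cB$ with $\|G-F\|<2\delta$, the functions
\[
TG(z)=\frac{G^q(c_q(G)z)}{c_q(G)}\quad(z\in W),\qquad
E_i^G(z)=\frac{G^{q-i}(z)}{c_q(G)}\quad(z\in\psi_i(U))
\]
are defined, holomorphic in $(G,z)$, and bounded by a constant depending only on
$N$. Since $q_m$ is locally constant on $\cK$, for small $\delta$ this defines a
holomorphic map $T$ from the $\delta$-neighborhood of $\cK$ into $\cB$, equal to
$R^m$ on $\cK$.

Let $\dot E_i$ denote the derivative of $G\mapsto E_i^G$ at $F$ in the direction
$v\in\cB$. Cauchy's estimate in the variable $G$ gives a constant $L(N)$ such
that
\begin{equation}\label{L}
\|DT(F)v\|_W\le L\|v\|,\qquad \|\dot E_i\|_{\psi_i(U)}\le L\|v\| .
\end{equation}
As $W\supset\Omega_{2s}$, Montel's theorem shows that the vectors $DT(F)v$, with
$F\in\cK$ and $\|v\|\le1$, all lie in one compact subset of $\cB$. They vanish
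at the origin, because $TG(0)=1$ for every $G$.

Finally, let $\dot c_l(F,v)$ be the derivative of $G\mapsto c_l(G)$ at $F$ in
the direction $v$. Then
\begin{equation}\label{dot}
\dot c_0=0,\qquad \dot c_{l+1}=v(c_l)+F'(c_l)\,\dot c_l .
\end{equation}
For each $l$, and all $G$ close enough to $F$, we also have
\begin{equation}\label{orbit}
c_l(TG)=c_{lq}(G)/c_q(G).
\end{equation}

\section{Deforming quadratic-like maps}

After recalling two facts on the $\db$ equation, we show in this section that a
bounded orbit comes from an infinitesimal quasiconformal conjugacy.

\subsection{Quasiconformal vector fields}

By an \emph{$M$-field} we mean a continuous, compactly supported function
$\xi\colon\C\to\C$ such that $\xi(\overline z)=\overline{\xi(z)}$ and
$\|\db\xi\|_\infty\le M$, where the derivative is taken in the sense of
distributions. Such a field is the convolution of $\db\xi$ with $1/(\pi z)$.
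Hence the $M$-fields supported in a given compact set are uniformly H\"older of
exponent $3/4$, and they form a compact convex set in the uniform topology.

\begin{theorem}[Ahlfors--Bers \cite{AB}, see {\cite[Ch.~V]{Ah}}]\label{AB}
Let $\xi$ be an $M$-field with $\xi(0)=\xi(1)=0$. For complex $t$ with
$|t|<1/M$, there is a unique quasiconformal homeomorphism $h_t$ of $\C$ which
fixes $0$ and $1$ and has Beltrami coefficient $t\,\db\xi$. For each $z$, the
function $t\mapsto h_t(z)$ is holomorphic, and its derivative at $t=0$ is
$\xi(z)$.
\end{theorem}

We now fix the constants
\[
r=\min\{a/2,A^{-m}\},\qquad M=2L/r ,
\]
which depend only on $N$. For each bounded set $X$ symmetric about the real
axis, we choose a smooth real function $\chi_X$ with the same symmetry, equal to
$1$ on $\Omega_{r/2}(X)$, compactly supported in $\Omega_r(X)$, and satisfying
$|\db\chi_X|\le2/r$.

\begin{lemma}\label{pull}
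Let $E\colon O\to O'$ be a proper holomorphic map between open subsets of $\C$,
with $\Omega_r(X)\subset O'$. Let $w$ be holomorphic on $O$ with $|w|\le L$, and
let $\xi$ be an $M$-field supported in $\Omega_{r/2}(X)$. Then
\begin{equation}\label{hat}
\hat\xi=\frac{\xi\circ E-(\chi_X\circ E)\,w}{E'}
\end{equation}
vanishes outside a compact subset of $O$, and $|\db\hat\xi|\le M$ on
$O\setminus\{E'=0\}$.
\end{lemma}

\begin{proof}
The first assertion holds because $E$ is proper. Where $E'\ne0$, we have
\[
\db\hat\xi=\frac{\overline{E'}}{E'}
\Big((\db\xi)\circ E-w\cdot(\db\chi_X)\circ E\Big).
\]
Each of the two terms in parentheses is bounded by $M$, and their supports are
disjoint.
\end{proof}

\subsection{Moving the critical orbit}

Fix a bounded orbit $(F_j,v_j)_{j\ge0}$. Formula \eqref{hat} does not increase
the constant $M$, so we may apply it across any number of levels of
renormalization.

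\begin{lemma}\label{extend}
For all $n\ge0$ and $j\ge1$, there is an $M$-field $\xi$, supported in
$\Omega_{r/2}(F_j(I))$, such that $\xi(c_l(F_j))=\dot c_l(F_j,v_j)$ for
$1\le l\le2^n$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $j\ge1$ at once. For $n=0$ we take $\xi=0$,
since $\dot c_1(F_j,v_j)=v_j(0)=0$.

Suppose that $\xi$ has the required properties for $n$ and $j+1$. Apply Lemma
\ref{iterate} to $F_j$, and put $X=F_{j+1}(I)$ and $O_i=\psi_i(\Omega_r(X))$ for
$1\le i\le q$. Since $\psi_i(X)=F_j^i(J_m)$ and $|\psi_i'|\le1/2$ on
$\Omega_r(X)$, we have
\[
O_i\subset\Omega_{r/2}(F_j^i(J_m))\subset\Omega_{r/2}(F_j(I)).
\]
By Theorem \ref{real}(ii) and the choice of $r$, the sets $O_i$ are pairwise
disjoint. Define $\hat\xi$ on $O_i$ by \eqref{hat}, with
$E=E_i\colon O_i\to\Omega_r(X)$ and with $w=\dot E_i$ the derivative in the
direction $v_j$. Put $\hat\xi=0$ elsewhere. All these data are symmetric about
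the real axis, and $E_i$ has no critical point in $O_i$. So $\hat\xi$ is an
$M$-field, by \eqref{L} and Lemma \ref{pull}.

Every integer $p$ with $1\le p\le2^{n+1}$ can be written $p=i+(l-1)q$, with
$1\le i\le q$ and $1\le l\le2^n$. The point $c_p=c_p(F_j)$ equals
$\psi_i(c_l(F_{j+1}))$, and \eqref{orbit} gives $E_i^G(c_p(G))=c_l(TG)$ for $G$
near $F_j$. Differentiating in the direction $v_j$, we find
\[
\dot E_i(c_p)+E_i'(c_p)\,\dot c_p(F_j,v_j)
=\dot c_l(F_{j+1},v_{j+1})=\xi(E_i(c_p)).
\]
Since $\chi_X(E_i(c_p))=1$, this says that $\hat\xi(c_p)=\dot c_p(F_j,v_j)$.
Thus $\hat\xi$ has the required properties for $n+1$ and $j$.
\end{proof}

Next we apply the same formula to the map $F_1$ itself. Let $U$, $V$ and $W$ be
the sets given by Lemma \ref{iterate} for $F_0$, so that $F_1\colon U\to V$
belongs to $\cQ(a)$. By \eqref{L}, $v_1$ extends to an even holomorphic function
on $W$, bounded by $L$.

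\begin{lemma}\label{conjugacy}
There is an odd $M$-field $\xi$ such that $\xi(c_l(F_1))=\dot c_l(F_1,v_1)$ for
all $l\ge0$, and
\begin{equation}\label{cohom}
v_1=\xi\circ F_1-F_1'\,\xi\qquad\text{on } F_1^{-1}(U).
\end{equation}
\end{lemma}

\begin{proof}
Write $c_l=c_l(F_1)$ and $\dot c_l=\dot c_l(F_1,v_1)$. Let $\cS$ be the set of
$M$-fields supported in $\overline U$ with $\xi(c_l)=\dot c_l$ for all $l\ge1$.
It is compact and convex. It is not empty, since it contains any limit, as
$n\to\infty$, of the fields given by Lemma \ref{extend} for $j=1$.

For $\xi\in\cS$, define $\hat\xi$ on $W\setminus\{0\}$ by \eqref{hat}, with
$E=F_1\colon W\to\Omega_{a/2}(U)$, $X=U$ and $w=v_1$. Put $\hat\xi=0$ elsewhere.
This function is odd, and we claim that it lies in $\cS$. We have
$v_1(z)=O(z^2)$ and $\xi(1)=\dot c_1=0$, so the H\"older estimate gives
$\xi(F_1(z))=O(|z|^{3/2})$. Hence $\hat\xi(z)=O(|z|^{1/2})$, and $\hat\xi$ is
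continuous at $0$. An isolated point contributes nothing to the $\db$ derivative
of a continuous function, so by Lemma \ref{pull} $\hat\xi$ is an $M$-field
supported in $W\subset U$. For $l\ge1$ we have $c_l\ne0$, and \eqref{dot} gives
\[
\hat\xi(c_l)=\frac{\dot c_{l+1}-v_1(c_l)}{F_1'(c_l)}=\dot c_l ,
\]
which proves the claim.

The map $\xi\mapsto\hat\xi$ of $\cS$ into itself is affine. It is continuous,
because pointwise and uniform convergence agree on $\cS$. Therefore any limit
point of the Ces\`aro averages of one of its orbits is a fixed point. A fixed
point is odd, so it vanishes at $c_0=0$, and it satisfies \eqref{cohom} because
$\chi_U=1$ on $U$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Lemma \ref{key}}

Given a bounded orbit, let $\xi$ be the field of Lemma \ref{conjugacy}. It
vanishes at $0$ and $1$. For $|t|<1/(2M)$, let $h_t$ be given by Theorem
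\ref{AB}; these maps are $3$-quasiconformal. Applying $\db$ to \eqref{cohom}, we
see that $\mu=\db\xi$ satisfies $\mu=(\mu\circ F_1)\overline{F_1'}/F_1'$ on
$F_1^{-1}(U)$. Hence
\[
G_t=h_t\circ F_1\circ h_t^{-1}\colon\ h_t(F_1^{-1}(U))\to h_t(U)
\]
is holomorphic. It is a quadratic-like map whose modulus is at least one sixth
of that of $F_1\colon U\to V$, and so at least some $\sigma(N)>0$. Since $\mu$
is even, $h_t$ is odd. For real $t$ it also commutes with complex conjugation,
and it restricts to an increasing homeomorphism of $I$. Thus, for real $t$, the
map $G_t$ is normalized and has the combinatorial type of $F_1=G_0$.

For $k\ge1$ and $l\ge0$, put $n=m(k-1)$ and $p=q_n(F_1)$, and consider the
holomorphic function
\[
\varphi_{k,l}(t)=\frac{h_t(c_{lp})}{h_t(c_p)}-\frac{c_{lp}}{c_p},
\qquad |t|<\frac1{2M},
\]
where $c_i=c_i(F_1)$. It has three properties.
\begin{enumerate}
\item It is bounded by an absolute constant. Indeed,
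$z\mapsto h_t(c_pz)/h_t(c_p)$ is a $3$-quasiconformal homeomorphism of $\C$
fixing $0$ and $1$, and $c_{lp}/c_p\in I$.
\item For real $t$, we have $\varphi_{k,l}(t)=c_l(R^nG_t)-c_l(R^nF_1)$. By
Theorem \ref{convergence} and the equicontinuity of $\cK$, this tends to $0$ as
$k\to\infty$ with $l$ fixed, uniformly over all bounded orbits.
\item We have $\varphi_{k,l}'(0)=\dot c_l(F_k,v_k)$. Indeed, the derivative of
$h_t(c_i)$ at $t=0$ is $\xi(c_i)=\dot c_i(F_1,v_1)$. So $\varphi_{k,l}'(0)$ is
the derivative at $F_1$, in the direction $v_1$, of the function
$G\mapsto c_{lp}(G)/c_p(G)$, which equals $c_l(T^{k-1}G)$ by \eqref{orbit}.
\end{enumerate}

Suppose that the lemma is false. For each $k\ge1$, choose a bounded orbit whose
$k$-th term $(F_k,v_k)$ has $\|v_k\|>1/4$, and form $\varphi_{k,l}$ from that
orbit. By the compactness noted after \eqref{L}, a subsequence of these terms
converges in $\cK\times\cB$ to a pair $(F,v)$ with $\|v\|\ge1/4$. For each $l$,
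properties (i) and (ii) and Vitali's theorem show that $\varphi_{k,l}\to0$
locally uniformly on the disk. By (iii), $\dot c_l(F,v)=0$ for every $l$. Then
\eqref{dot} shows that $v$ vanishes on the critical orbit of $F$, which is an
infinite subset of $I$. Hence $v=0$, a contradiction.
\qed

\subsection{Proof of Theorem \ref{main}}

Let $f,g\in\cI(N,b)$ have the same combinatorial type. By Theorem \ref{smooth},
it is enough to prove \eqref{goal} with $\eta=\eta(N)$. Below, $C$ stands for
various constants depending only on $N$ and $b$.

Put $f_n=R^{mn}f$, and let $\tilde f_n$ be the even part, on $\Omega_a$, of the
map that Theorem \ref{complex}(i) provides for $R^{mn}f$. Define $g_n$ and
$\tilde g_n$ in the same way. Then $\tilde f_n$ and $\tilde g_n$ are real
elements of $\cB$, bounded by $1/a$ on $\Omega_a$, and
\begin{equation}\label{close}
\|f_n-\tilde f_n\|_I\le C\gamma^n,\qquad \|g_n-\tilde g_n\|_I\le C\gamma^n .
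\end{equation}
We set
\[
\theta=\gamma^{\kappa/2},\qquad d_n=\|\tilde g_n-\tilde f_n\|,\qquad
e_n=\theta^n+\sup_{j\ge n}d_j .
\]

First we check that the approximations are almost orbits of $T$. By ($*$),
\eqref{close} and \eqref{two}, for $n\ge n_3(N,b)$ the map $\tilde f_n$ lies
within $\delta$ of some $F\in\cK$ with $q_m(F)=q_m(f_n)$. Then $T\tilde f_n$ and
$f_{n+1}$ are obtained from $\tilde f_n$ and $f_n$ by the same formula. That
formula involves a bounded number of compositions of uniformly Lipschitz maps,
and a division by a number bounded away from zero. Hence
$\|T\tilde f_n-f_{n+1}\|_I\le C\gamma^n$, and so
$\|T\tilde f_n-\tilde f_{n+1}\|_I\le C\gamma^n$. The functions $T\tilde f_n$ and
$\tilde f_{n+1}$ are uniformly bounded on $\Omega_{2s}$. By \eqref{two}, and by
the same argument for $g$,
\begin{equation}\label{pseudo}
\|T\tilde f_n-\tilde f_{n+1}\|\le C\theta^{2n},\qquad
\|T\tilde g_n-\tilde g_{n+1}\|\le C\theta^{2n}.
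\end{equation}

Next, $\|R^nf-R^ng\|_I\to0$, uniformly over the pairs under consideration.
Otherwise there are $\epsilon>0$, pairs $f^\nu,g^\nu$ and times $n_\nu\to\infty$
at which this distance is at least $\epsilon$. Let $j=n_2(N,\sigma,\epsilon)$,
where $\sigma$ is a lower bound for the moduli in $\cQ(a)$. By ($*$), along a
subsequence $R^{n_\nu-j}f^\nu$ and $R^{n_\nu-j}g^\nu$ converge to maps
$F,G\in\cK$ of the same type with $\|R^jF-R^jG\|_I\ge\epsilon$. This contradicts
Theorem \ref{convergence}. By \eqref{close} and \eqref{two}, it follows that
$d_n\to0$, again uniformly.

Now let $k$ be given by Lemma \ref{key}. We claim that there exists $n_4(N,b)$
such that
\begin{equation}\label{half}
d_{n+k+1}\le e_n/2\qquad\text{for all } n\ge n_4 .
\end{equation}
If not, the inequality fails along a sequence of pairs $f,g$ and of times
$n\to\infty$. Passing to a subsequence, ($*$) gives $F_0\in\cK$ such that
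$f_{n+j}\to F_j=T^jF_0$ on $I$, for each $j\ge0$. By \eqref{close} and
\eqref{two}, and since $d_{n+j}\to0$, both $\tilde f_{n+j}$ and
$\tilde g_{n+j}$ converge to $F_j$ in $\cB$. The real vectors
\[
w_j=(\tilde g_{n+j}-\tilde f_{n+j})/e_n,\qquad j\ge0,
\]
have norm at most $1$. Since $T$ is continuously differentiable and
$\theta^{2n}/e_n\le\theta^n$, the estimates \eqref{pseudo} give
\[
\|w_{j+1}-DT(F_j)w_j\|\to0\qquad\text{for each } j\ge0 .
\]
The operators $DT(F_j)$ are compact. So, along a diagonal subsequence, each
$w_j$ with $j\ge1$ converges in $\cB$ to a vector $v_j$, and
$(F_{j+1},v_{j+1})_{j\ge0}$ is a bounded orbit. By Lemma \ref{key},
$\|v_{k+1}\|\le1/4$. But $\|w_{k+1}\|>1/2$ along the whole sequence. This
contradiction proves \eqref{half}.

The sequence $e_n$ is decreasing, so \eqref{half} gives $d_j\le e_n/2$ whenever
$n\ge n_4$ and $j\ge n+k+1$. Choose $p=p(N)\ge k+1$ with $\theta^p\le1/4$. Then
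\[
e_{n+p}\le\tfrac14\theta^n+\tfrac12e_n\le\tfrac34e_n
\qquad\text{for all } n\ge n_4 .
\]
Since $e_0\le1+2/a$ and $\gamma^n\le e_n$, we conclude from \eqref{close} that
\[
\|R^{mn}f-R^{mn}g\|_I\le Ce_n\le C(3/4)^{n/p}.
\]
Finally, the Lipschitz estimate used for \eqref{pseudo} shows that
$\|R^if_n-R^ig_n\|_I\le C\|f_n-g_n\|_I$ for $0\le i<m$ and $n\ge n_0$. This
proves \eqref{goal} with $\eta=(3/4)^{1/(mp)}$, which depends only on $N$.
\qed

\end{document}
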